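\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
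\DeclareMathOperator{\Pic}{Pic}
\title{Cluster structure of the $q$-Painlev\'{e} systems of indivisible spectral type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the space of initial conditions of the $q$-Painlev\'{e} system of any indivisible spectral type, in any rank, with any slopes and with generic parameters, is a cluster variety.
For $q=1$ we obtain, on the generic symplectic leaves, the cluster structure of the reduced Goncharov-Kenyon system conjectured by Bershtein, Gavrylenko, Marshakov and Semenyakin, for every decorated polygon with coprime multiplicities.
\end{abstract}

\section{Introduction}

Higher order analogues of the $q$-Painlev\'{e} VI equation \cite{JS} arise as deformations of linear $q$-difference systems; e.g. \cite{Kw,Sa2,S}.
A typical one is the system $q$-$P_{(n,n)}$, which Suzuki \cite{S} obtained from a $q$-analogue of the Drinfeld-Sokolov hierarchy.
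It was later found to live on a cluster variety \cite{OS}, as do the $q$-Painlev\'{e} equations of second order \cite{BGM,Mi}.
Such a description gives canonical coordinates, a space of initial conditions and $\tau$-functions at once, and it is the higher dimensional counterpart of Sakai's description by blow-ups \cite{Sa1}.
In this article, we show that it exists for every indivisible spectral type.

The spectral type of a linear $q$-difference system consists of its Newton polygon and, for each side, the multiplicities of the exponents attached to that side.
We call it indivisible if these multiplicities have no common divisor.
If all of them are $1$, as for $q$-$P_{(n,n)}$, a cluster structure is given by the dimer model of Goncharov and Kenyon \cite{GK}.
In general, the phase space is a Hamiltonian reduction of a Goncharov-Kenyon system, and the reduction destroys the dimer coordinates.
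Bershtein, Gavrylenko, Marshakov and Semenyakin \cite{BGMS} conjectured that the reduced spaces are nevertheless cluster varieties.
They treat the Painlev\'{e} equations of second order, announce results on the reduction along one side, and leave the reduction along several sides open.
Further examples are studied in \cite{FR,KLLS}.

We recall the definition of a cluster variety in the form that we need \cite{FG2,GHK}.
Let $\T=(\C^*)^{2g}$ be a torus with the symplectic form
\begin{equation}\label{Eq:form}
	\omega=\sum_{i=1}^{g}d\log x_i\wedge d\log y_i.
\end{equation}
We denote its characters by $\bx^m$ $(m\in\Z^{2g})$, and write $\{\bx^m,\bx^n\}=\langle m,n\rangle\bx^{m+n}$, where $\{x_i,y_i\}=x_iy_i$.
A seed on $\T$ is a finite family of monomials $Y_i=c_i\bx^{n_i}$ $(i\in I)$, with $c_i\in\C^*$ and $n_i$ primitive.
Its quiver is given by $b_{ij}=\langle n_i,n_j\rangle$.
The mutation at $k\in I$ is the torus $\T_k$ with the characters
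\begin{equation}\label{Eq:mut_x}
	\bx'^{\,m}=\bx^m(1+Y_k)^{-\langle n_k,m\rangle}
\end{equation}
and the seed
\begin{equation}\label{Eq:mut_Y}
	Y_k'=Y_k^{-1},\quad Y_j'=Y_jY_k^{\max(b_{kj},0)}(1+Y_k)^{-b_{kj}}\quad (j\neq k).
\end{equation}
A chart of a connected smooth symplectic space $M$ is a birational map $\T\dashrightarrow M$ which preserves the symplectic forms and is an open embedding outside a subset of codimension two in $\T$.
We call $M$ a \emph{cluster variety} if it has a chart with a seed such that
\begin{itemize}
\item[(C1)] every torus obtained by a sequence of mutations is a chart;
\item[(C2)] $\T$ and the $\T_k$ $(k\in I)$ cover $M$ outside a subset of codimension two.
\end{itemize}
If we complete the $Y_i$ by frozen variables, so that their exponents generate $\Z^{2g}$, these tori become symplectic leaves of the seed tori of the Fock-Goncharov cluster Poisson variety of the quiver.

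Our main result is the following.
For any indivisible spectral type and generic exponents, every connected component of the moduli space of linear $q$-difference systems is a cluster variety, and the $q$-Painlev\'{e} system acts by symplectic isomorphisms.
This is Theorem \ref{Thm:main} if $q$ is not a root of unity, and Theorem \ref{Thm:GK} if $q=1$.
In the latter case we also show that the quiver has the number of vertices predicted in \cite{BGMS}.
No multiplicity is assumed to be $1$.
The initial torus is produced by a Euclidean algorithm, whose only ingredients are the classifications of two and of three subspaces of a vector space.

\begin{remark}
Moduli spaces of difference equations and their symplectic structures were constructed in great generality by Rains {\rm\cite{R}}; we give a direct construction adapted to our purpose.
It is a twisted and higher rank version of the description of spectral data by constructible sheaves on a real torus {\rm\cite{STWZ,TWZ}}.
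The use of triangulations goes back to {\rm\cite{FG1}}.
The closest precedent of our algorithm is the cell decomposition of character varieties by Mellit {\rm\cite{Me}} and Su {\rm\cite{Su}}, which needs a puncture with simple spectrum.
The interpretation of seeds by divisors is that of {\rm\cite{GHK}}.
\end{remark}

\begin{remark}
We work on one symplectic leaf at a time, and we do not treat divisible types.
The algorithm involves choices, and we do not prove that different choices give mutation equivalent seeds.
In particular, we do not claim that the time evolutions are compositions of mutations.
\end{remark}

The plan of the article is the following.
In Section \ref{Sec:system}, we define the $q$-Painlev\'{e} system of a given spectral type.
In Section \ref{Sec:foam}, we introduce foams and their representations.
In Section \ref{Sec:moduli}, the space of initial conditions is described by a foam.
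In Section \ref{Sec:torus}, we construct an open torus.
In Section \ref{Sec:cluster}, we derive the cluster structure.
In Section \ref{Sec:GK}, we treat the case $q=1$.

\section{$q$-Painlev\'{e} system of a given spectral type}\label{Sec:system}

In this section, we define linear $q$-difference systems in a form that is invariant under the $q$-Laplace transformation.
We always assume that $q\in\C^*$ either is not a root of unity or is equal to $1$.

Let $\cA$ be the algebra generated by $z^{\pm1}$ and $T^{\pm1}$ with $Tz=qzT$, and set $Z^m=z^{m_1}T^{m_2}$ for $m\in\Z^2$.
A \emph{spectral type} consists of primitive vectors $v_1,\ldots,v_r\in\Z^2$, which span $\R^2$ and need not be distinct, and positive integers $h_1,\ldots,h_r$ such that $\sum_jh_jv_j=0$.
Let $u_j$ be the rotation of $v_j$ by $\pi/2$.
The vectors $h_ju_j$ form the boundary of a convex polygon $\Delta$, the Newton polygon.
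Thus a spectral type is a decorated polygon in the sense of \cite{BGMS}.

We assume that $\gcd(h_1,\ldots,h_r)=1$.
We also fix exponents $a=(a_1,\ldots,a_r)\in(\C^*)^r$ which are \emph{generic}, in the sense that
\begin{align}
	&a_i/a_j\notin q^{\Z}\quad (i\neq j,\ v_i=v_j),\label{Eq:G1}\\
	&a_1^{h_1'}\cdots a_r^{h_r'}\notin\pm q^{\Z}\quad (0\leq h_j'\leq h_j,\ h'\neq0,h).\label{Eq:G2}
\end{align}
Since $h$ is indivisible, these conditions remove only countably many hypersurfaces from the locus given by the Fuchs relation $\prod_ja_j^{h_j}\in\pm q^{\Z}$.

Let $\cV$ be an $\cA$-module with increasing exhaustive filtrations $(F^j_l)_{l\in\Z}$ $(j=1,\ldots,r)$ by vector subspaces.
We set $\gr^j_l=F^j_l/F^j_{l-1}$ and
\begin{equation*}
	\delta_k:\cV\to\bigoplus_{j=1}^{r}\cV/F^j_{k_j},\quad V_k=\ker\delta_k\quad (k\in\Z^r).
\end{equation*}
We call $\cV$ a \emph{system} if
\begin{itemize}
\item[(S1)] $Z^mF^j_l=F^j_{l+m\cdot v_j}$;
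\item[(S2)] $\dim\gr^j_0=h_j$, and $Z^{u_j}$ acts on $\gr^j_0$ by the scalar $a_j$;
\item[(S3)] $\delta_k$ has finite index $\sum_jh_jk_j$, and is surjective for $k\gg0$;
\item[(S4)] $V_k=0$ for some $k$.
\end{itemize}
Note that $Z^{u_j}$ acts on $\gr^j_l$ by $q^la_j$.
In families, we require that the $\gr^j_l$, and the $V_k$ for $k\gg0$, be locally free.
We denote the moduli space of systems by $M(a)$; it is constructed in Section \ref{Sec:moduli}.

For $s\in\Z^r$ with $\sum_jh_js_j=0$, the shift $F^j_l\to F^j_{l+s_j}$ gives an isomorphism
\begin{equation}\label{Eq:Painleve}
	\phi_s:M(a)\to M(q^sa),\quad q^sa=(q^{s_1}a_1,\ldots,q^{s_r}a_r).
\end{equation}
It changes the exponents and preserves the underlying module.
We call the commuting maps \eqref{Eq:Painleve} the \emph{$q$-Painlev\'{e} system} of the given type, and $M(a)$ its space of initial conditions.
Replacing $z,T$ by other monomial generators acts on the $v_j$ by $SL_2(\Z)$ and does not change these spaces.
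This includes the $q$-Laplace transformation.

\begin{remark}
Consider an equation $\Psi(qz)=A(z)\Psi(z)$ with $A(z)=A_0+\cdots+A_nz^n$.
Let $L$ be the module of row vectors over $\C[z^{\pm1}]$.
Assume that $A_0$ and $A_n$ are invertible and semisimple, and that $z$ is semisimple on $L/LA$.
Set $(Tf)(z)=f(qz)A(z)$ and $\cV=\bigcup_lT^{-l}L$.
The filtration $T^{-l}L$ and the orders of the poles at $0$ and $\infty$ satisfy {\rm(S1)} with $v=(0,-1)$, $(-1,0)$ and $(1,n)$.
Shifting the last one by $1$ and splitting the quotients by eigenvalues, we obtain a system.
The $h_j$ are the multiplicities of the zeros of $\det A(z)$ and of the eigenvalues of $A_0$ and $A_n$, as in {\rm\cite{SY}}.
The maps \eqref{Eq:Painleve} are the $q$-Schlesinger transformations.
The Lax matrix of $q$-$P_{(n,n)}$ in {\rm\cite{S}} has a fractional slope.
Its type consists of $2n$ copies of $(-1,0)$, two of $(0,-1)$ and two of $(n,1)$, with all $h_j=1$.
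\end{remark}

We now choose the generators $z,T$ so that the first entry $\nu_j$ of every $v_j$ is nonzero, and set
\begin{equation*}
	E^-_k=\bigcap_{\nu_j<0}F^j_{k_j},\quad E^+_k=\bigcap_{\nu_j>0}F^j_{k_j}.
\end{equation*}
These are modules over $\C[z]$ and $\C[z^{-1}]$ respectively, and both have the localization $\cV$.
They define a quasi-coherent sheaf $\cE_k$ on $\PP^1$ without torsion at $0$ and $\infty$.

\begin{lemma}\label{Lem:bundle}
Assume {\rm(S1)}--{\rm(S3)}.
Then $\cE_k$ is coherent, and its cohomology groups are the kernel and the cokernel of $\delta_k$.
The condition {\rm(S4)} holds if and only if $\cE_k$ is a vector bundle, and it is automatic if $q\neq1$.
\end{lemma}

\begin{proof}
The map $\cV\to\bigoplus_{\nu_j<0}\cV/F^j_{k_j}$ is surjective for $k\gg0$.
Multiplying by powers of $z$, we see that it is surjective for all $k$.
Hence
\begin{equation}\label{Eq:local}
	\cV/E^-_k=\bigoplus_{\nu_j<0}\cV/F^j_{k_j},\quad E^-_k/z^lE^-_k=\bigoplus_{\nu_j<0}F^j_{k_j}/F^j_{k_j+l\nu_j},
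\end{equation}
and similarly for $E^+_k$.
Thus $\delta_k$ computes the \v{C}ech cohomology of $\cE_k$.
By (S3), all sufficiently positive twists of $\cE_k$ have $H^1=0$ and a finite-dimensional $H^0$.
A quasi-coherent sheaf $\cE$ on $\PP^1$ with $H^1(\cE(-1))=0$ is generated by its global sections, so that $\cE_k$ is coherent.

The torsion of $\cV$ over $\C[z^{\pm1}]$ is finite-dimensional and stable under $z^{\pm1}$, and hence lies in every $V_k$.
If it vanishes, a sufficiently negative twist of $\cE_k$ has no section.
Finally, its support is a finite subset of $\C^*$ which is stable under the multiplication by $q$.
\end{proof}

\begin{lemma}\label{Lem:simple}
A system has no proper nonzero submodule that is saturated over $\C[z^{\pm1}]$.
Every nonzero morphism of systems is an isomorphism.
There exists $k^0$ such that $\delta_k$ is surjective for all systems and all $k\geq k^0$.
\end{lemma}

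\begin{proof}
Let $\cV'$ be a saturated submodule.
The determinant of $T$ in a basis of $\cV'$ is a monomial in $z$.
We compute its coefficient modulo $\pm q^{\Z}$.
By \eqref{Eq:local}, the space $\cV\otimes\C((z))$ is the direct sum of the completions of $\cV$ for the filtrations $F^j$ with $\nu_j<0$.
Therefore $\cV'\otimes\C((z))$ is an iterated extension of $T$-stable subspaces of these completions.
The graded module of the $j$-th subspace is a sum of $h_j'\leq h_j$ copies of $\cA/\cA(Z^{u_j}-a_j)$.
The leading term of the determinant is computed on the graded modules, so that the coefficient is $\prod_{\nu_j<0}a_j^{-h_j'}$.
The same computation at $\infty$ gives $\prod_{\nu_j>0}a_j^{h_j'}$.
By \eqref{Eq:G2} we have $h'=0$ or $h'=h$, that is, $\cV'=0$ or $\cV'=\cV$.

A nonzero morphism is therefore injective.
For every $k$ it maps $\cE_k$ into a bundle of the same rank and degree, hence isomorphically.
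Thus it is bijective on $\cV$ and on every $\gr^j_l$, and is an isomorphism of systems.

Finally, $T$ maps $\cE_0$ semilinearly into a twist $\cE_0(N)$, where $N$ depends only on the type.
If the splitting type of $\cE_0$ had a gap larger than $N$, the summands above the gap would form a submodule.
Hence the splitting types are bounded.
\end{proof}

\section{Foams}\label{Sec:foam}

In this section, we introduce a class of symplectic moduli spaces which is stable under our algorithm.

A \emph{foam} is a space $X$ glued from finitely many compact connected oriented surfaces with corners, the facets.
The gluing takes place along disjoint intervals and circles, the seams.
Each seam is identified with three pieces of the boundaries of facets, so that $X$ is there the product of the seam and a tripod.
The three sheets are called lower, middle and upper.
We require that the middle sheet induce on the seam the orientation opposite to the one induced by the other two.
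The unglued parts of the boundaries of the facets form a trivalent graph $\partial X$, which may have circles as components.
Each facet has a rank, and at each seam the middle rank is the sum of the other two.

A \emph{representation} of $X$ consists of a local system of the given rank on each facet and, along each seam, an exact sequence of local systems
\begin{equation*}
	0\to V_{\rm lower}\to V_{\rm middle}\to V_{\rm upper}\to0.
\end{equation*}
Representations of $\partial X$ are defined in the same way.
A representation $\gamma$ of $\partial X$ is \emph{monomial} if its stalks can be decomposed into lines, so that the parallel transports and the maps in the exact sequences send each line onto one of the lines or to zero.
In particular, its monodromy on a circle component is semisimple.
From now on, a foam is always equipped with a monomial representation $\gamma$ of its boundary.
We denote by $\cR(X)$ the stack of representations of $X$ whose restriction to $\partial X$ is isomorphic to $\gamma$, locally on the base.
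It is an algebraic stack of finite type.

Let $\cG$ be the sheaf of endomorphisms of a representation $\rho\in\cR(X)$.
On a facet it is the local system $\End V$.
On a seam its stalk is the parabolic algebra $\mathfrak{p}$ of the exact sequence.
Its cohomology is computed by the $\End V$-valued smooth forms on the facets whose three pull-backs to each seam come from one $\mathfrak{p}$-valued form.

Let $\widehat X$ be $X$ with the cone over $\partial X$ attached, and extend $\cG$ to $\widehat X$ with the stalk $\End(\rho|_{\partial X})$ at the apex.
Representations are locally rigid, so that the space of first order deformations of $\rho$ in $\cR(X)$ is
\begin{equation}\label{Eq:tangent}
	H^1(\widehat X,\cG)=\mathrm{im}\bigl(H^1(X,\partial X;\cG)\to H^1(X,\cG)\bigr).
\end{equation}
We represent its elements by closed $1$-forms vanishing near $\partial X$, and set
\begin{equation}\label{Eq:omega}
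	\omega(\xi,\eta)=\sum_{f:\,\text{facet}}\int_f\tr(\xi\wedge\eta).
\end{equation}
This is a cup product, so that it depends algebraically on $\rho$.

\begin{lemma}\label{Lem:duality}
The form $\omega$ is well defined, skew-symmetric and nondegenerate on \eqref{Eq:tangent}.
The stack $\cR(X)$ is smooth at every point $\rho$ with $\End\rho=\C$.
\end{lemma}

\begin{proof}
At a seam, $\mathfrak{p}$ is a subspace of half dimension in the sum of the three algebras $\End V$.
It is isotropic for the form $\tr_{\rm middle}-\tr_{\rm lower}-\tr_{\rm upper}$, so that $\mathfrak{p}=\mathfrak{p}^{\perp}$.
The Verdier dual of $\cG$ on $X\setminus\partial X$ has the same generic stalks, and has the stalk $\mathfrak{p}^{\perp}$ at a seam.
Hence $\cG$ is self-dual, and the integral of the trace gives a perfect pairing between $H^i(X,\partial X;\cG)$ and $H^{2-i}(X,\cG)$.
The first assertion follows from \eqref{Eq:tangent}.

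If $\End\rho=\C$, then $H^0(\widehat X,\cG)$ and $H^2(\widehat X,\cG)=H^2(X,\partial X;\cG)$ are one-dimensional.
Consider a deformation of $\rho$ over an Artin local ring $R$.
The cochains of $\cG$ on $\widehat X$ form a complex of free $R$-modules in degrees $0,1,2$.
The identity and the trace split off a copy of $R$ in degrees $0$ and $2$.
Modulo the maximal ideal, the remaining complex has cohomology only in degree $1$.
Therefore $H^1$ is free and commutes with base change.
The $T^1$-lifting theorem \cite{Ka} states that, in characteristic zero, a deformation functor with this property is unobstructed.
\end{proof}

\section{Space of initial conditions}\label{Sec:moduli}

In this section, we identify systems with representations of a foam.

For $c\in\R^r$, consider the lines $\theta\cdot v_j+c_j=l$ $(l\in\Z)$ in the plane $\R^2\ni\theta$.
We take $c$ general, so that no two of them coincide and no three are concurrent.
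The vector $k(\theta)$ with entries $k_j(\theta)=\lfloor\theta\cdot v_j+c_j\rfloor$ is constant on each chamber.
The function $\sum_jh_jk_j(\theta)$ is $\Z^2$-periodic, and we assume that it is nonnegative.

Let $\cV$ satisfy (S1)--(S3), and suppose that all the maps $\delta_{k(\theta)}$ are surjective.
We attach the space $V_\theta=V_{k(\theta)}$ to each chamber, and the space $\gr^j_l$ to each line.
They have the following structure.
\begin{itemize}
\item[(D1)] Each wall carries an exact sequence $0\to V_\theta\to V_{\theta'}\to\gr^j_l\to0$.
\item[(D2)] At a crossing of two lines carrying $G$ and $G'$, the four exact sequences are isomorphic to the obvious ones for $V$, $V\oplus G$, $V\oplus G'$, $V\oplus G\oplus G'$.
\item[(D3)] The operators $Z^m$ act on these data, covering the translations by $m$, and $Z^{u_j}=a_j$ on $\gr^j_0$.
\end{itemize}
We call any collection of spaces of these dimensions with (D1)--(D3) a \emph{diagram}.

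Diagrams are the representations of a foam $X_c$.
To construct it, attach an annulus of rank $h_j$ to the torus $\R^2/\Z^2$ along the $j$-th closed geodesic, as the upper sheet.
Remove a small neighbourhood of each crossing, and prescribe the boundary representation (D2) there.
Remove also a disc from one chamber.
The $Z^m$ commute only up to powers of $q$.
Tensoring with a local system of rank one on the punctured plane makes them commute, and produces a scalar monodromy $q^{\pm1}$ around the disc.
Finally, (D3) prescribes a scalar monodromy on the free end of each annulus.
All of these boundary conditions are monomial.

\begin{proposition}\label{Prop:equiv}
The above construction is an equivalence, also in families, between the modules satisfying {\rm(S1)}--{\rm(S3)} for which all $\delta_{k(\theta)}$ are surjective and the objects of $\cR(X_c)$.
Neither \eqref{Eq:G2} nor the indivisibility is needed here.
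\end{proposition}

\begin{proof}
Given a diagram, let $\cV$ be the colimit of the $V_\theta$ along the inclusions (D1).
It is an $\cA$-module.
For a primitive vector $v$ and a general $\sigma\in\R$, let $\cV_\sigma$ be the colimit over the chain of chambers met by the line $\theta\cdot v=\sigma$.
When this line moves through a crossing, two sides of a square (D2) are replaced by the other two.
The colimit does not change, since the square is a push-out.
When it moves across a parallel line of the arrangement, the two colimits are related by an injection with cokernel $\gr^j_l$.
This injection goes forward if $v_j=v$, and backward if $v_j=-v$.
Hence $\cV$ is the colimit of a chain of injections, and $V_\theta\subset\cV_\sigma\subset\cV$.
The sums $G_\sigma=\sum_{\sigma'\leq\sigma}\cV_{\sigma'}$ form an exhaustive filtration, whose successive quotients are the $\gr^j_l$ with $v_j=v$.

Let $u$ be the rotation of $v$ by $\pi/2$.
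The operator $Z^u$ is locally finite on $\cV/G_\sigma$.
By \eqref{Eq:G1}, this space is the direct sum, over the $j$ with $v_j=v$, of its parts with eigenvalues in $q^{\Z}a_j$.
We define $F^j_l$, for $l=\lfloor\sigma+c_j\rfloor$, as the kernel of the projection of $\cV$ to the $j$-th part.
Then (S1) and (S2) hold.

Consider the complex
\begin{equation}\label{Eq:complex}
	V_\theta\to\cV\to\bigoplus_j\cV/F^j_{k_j(\theta)}.
\end{equation}
Crossing a wall induces a quasi-isomorphism of these complexes, since the first term gains $\gr^j_l$ and the last term loses it.
Therefore each of them is quasi-isomorphic to their homotopy colimit along a line of rational slope which is transversal to the arrangement.
The homotopy colimits of the three terms are $\cV$, $\cV$ and $0$, because each $k_j(\theta)$ is monotone and unbounded on this line.
Thus \eqref{Eq:complex} is a short exact sequence.
This proves (S3), and shows that the diagram of $\cV$ is the given one.

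Conversely, start from a filtered module.
The homotopy colimit of the exact sequences \eqref{Eq:complex} identifies it with the colimit of its diagram.
We have $G_\sigma\subset\bigcap_{v_j=v}F^j_{\lfloor\sigma+c_j\rfloor}$.
Both sides are exhaustive filtrations with the same successive quotients, so that they are equal, and the $F^j$ are recovered from the eigenvalues.
All the quotients that occur are iterated extensions of the given spaces.
Hence the same argument applies to projective modules over any base ring.
\end{proof}

\begin{proposition}\label{Prop:moduli}
The systems have a moduli space $M(a)$, which is a smooth separated algebraic space of finite type with a universal family.
The form \eqref{Eq:omega} on it does not depend on $c$, and it is preserved by the $q$-Painlev\'{e} system.
If $q\neq1$ and $c\gg0$, then $M(a)$ is the coarse space of the whole stack $\cR(X_c)$.
\end{proposition}

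\begin{proof}
By Lemmas \ref{Lem:bundle} and \ref{Lem:simple}, for $c\gg0$ the systems form an open substack of $\cR(X_c)$, which is the whole stack if $q\neq1$.
Their endomorphisms are scalars.
Hence this substack is a $\C^*$-gerbe over an algebraic space $M(a)$, which is smooth by Lemma \ref{Lem:duality}.
For two families, the nonzero morphisms modulo scalars form a projective scheme over the base, and all of them are isomorphisms.
Thus $M(a)$ is separated.
As $h$ is indivisible, a product of powers of the lines $\det\gr^j_0$ has weight one, and it trivializes the gerbe.

To prove the independence of $c$, it suffices to compare $c$ and $c'$ with $c_j'>c_j$ for all $j$.
Let $\widetilde\cV$ be a first order deformation of a system $\cV\in\cR(X_c)$.
By (S2), we can trivialize the deformations of all the $\gr^j_l$ compatibly with the $Z^m$.
Call a trivialization of $\widetilde\cV$ $k$-adapted if it respects $F^j_l$ for $l\geq k_j$ and induces the chosen trivialization of $\gr^j_l$ for $l>k_j$.
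If $\delta_k$ is surjective, such trivializations form a nonempty affine space.

Near any point of the plane, the function $k(\theta)$ takes a smallest value.
By a partition of unity, we can therefore choose a smooth equivariant family $\psi_\theta$ of $k(\theta)$-adapted trivializations.
We take it constant near the parts removed in $X_c$ and in $X_{c'}$.
Its differential is a closed $\End\cV$-valued $1$-form $\xi$.
Restricted to $V_{k(\theta)}$ and extended by zero on the annuli, it represents the deformation on $X_c$.
Restricted to the larger space $V_{k'(\theta)}$, it represents the deformation on $X_{c'}$.
For two deformations, $\xi$ and $\eta$ strictly lower the filtrations of $V_{k'(\theta)}/V_{k(\theta)}$.
Thus $\xi\wedge\eta$ has the same trace on both spaces, and the two integrals \eqref{Eq:omega} agree.

Finally, the diagram of $\phi_s(\cV)$ for $c$ is the diagram of $\cV$ for $c+s$.
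\end{proof}

The closedness of $\omega$ follows from the next section.

\section{Log-canonical coordinates}\label{Sec:torus}

In this section, we reduce an arbitrary foam to a surface, by removing the facets of the largest rank one by one.

We call a morphism of stacks $p:\cS\to\cS'$ \emph{soft} if it has the following property.
For any family in $\cS'$ over an affine scheme $S$, and any closed subscheme $S_0\subset S$, every lift to $\cS$ over $S_0$ extends to a lift over $S$.
Soft morphisms are stable under composition and base change.
A torsor under a vector bundle is soft.

\begin{lemma}\label{Lem:Levi}
If a homomorphism of linear algebraic groups $G\to G'$ maps a Levi subgroup $L$ isomorphically onto a Levi subgroup, then $BG\to BG'$ is soft.
\end{lemma}

\begin{proof}
The morphisms $BL\to BG$ and $BL\to BG'$ are towers of torsors under vector bundles, and hence are soft.
Given a lift to $BG$ over $S_0$, we lift it further to $BL$, extend it over $S$, and map the result to $BG$.
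\end{proof}

By a pair $(V;A,A')$ or a triple $(V;A_1,A_2,A_3)$, we mean a vector space with two or three subspaces.
The \emph{square} of a pair consists of the spaces $A$, $V/A$, $A'$, $V/A'$, of the four pieces
\begin{equation}\label{Eq:pieces}
	A\cap A',\quad A/(A\cap A'),\quad A'/(A\cap A'),\quad V/(A+A'),
\end{equation}
and of the four exact sequences which present the former spaces as extensions of the latter.
The \emph{rim} of a triple is the union of the squares of its three pairs.
It consists of the six spaces $A_i$, $V/A_i$ and of twelve pieces.
Note that $V$ itself is forgotten in both constructions.

\begin{lemma}\label{Lem:subspaces}
{\rm(1)} The lifts of an isomorphism between the squares of two pairs form a torsor under $\Hom(V/(A+A'),A\cap A')$.

{\rm(2)} The rim of a triple is monomial.
The homomorphism from the automorphism group of the triple to that of its rim satisfies the assumption of Lemma {\rm\ref{Lem:Levi}}.
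\end{lemma}

\begin{proof}
(1) Split $V$ into the four pieces \eqref{Eq:pieces}.
An automorphism of the pair has four diagonal blocks and five other blocks.
An automorphism of the square consists of the same blocks, except the one from the last piece to the first.

(2) There are nine indecomposable triples \cite{Ga}.
Eight of them have dimension one, and the ninth consists of three distinct lines in $\C^2$.
The rim of each has only spaces of dimension at most one, and its nonzero spaces are joined by isomorphisms into a single cycle.
For the ninth, this cycle passes through $A_1,V/A_2,A_3,V/A_1,A_2,V/A_3$.
The nine cycles are different.
Hence the nine rims are monomial, indecomposable and pairwise non-isomorphic.
For a direct sum with multiplicities $\mu_1,\ldots,\mu_9$, the group $\prod_iGL_{\mu_i}$ is therefore a Levi subgroup of both automorphism groups.
\end{proof}

\begin{proposition}\label{Prop:reduction}
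Let $X$ be a foam, and let $\rho$ be a point of $\cR(X)$, not necessarily closed.
There exist a foam $\Sigma$ without seams and with scalar boundary monodromies, a locally closed substack $\cS\subset\cR(X)$ containing $\rho$, and a soft morphism $p:\cS\to\cR(\Sigma)$ such that $p^*\omega=\omega|_{\cS}$.
Every rank of $X$ is a sum of ranks of $\Sigma$.
\end{proposition}

\begin{proof}
We first note four operations which change neither $\cR(X)$ nor $\omega$, and which keep the boundary condition monomial.
\begin{itemize}
\item[(a)] Delete a facet of rank zero, and join the other two sheets along its seams.
\item[(b)] Suppose that the monodromy on a circle of $\partial X$ is not scalar, and let $W$ be one of its eigenspaces.
Turn the circle into a seam by attaching two annuli, and prescribe on their free ends the monodromies of $W$ and of the quotient by $W$.
\item[(c)] Remove a neighbourhood of a point on a seam, and prescribe on the new boundary the restriction of a constant exact sequence.
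\item[(d)] Suppose that a facet meets $\partial X$ in a circle with scalar monodromy and in an interval.
Twist the local system by this scalar across an arc joining the two, and fill in the circle with a disc.
This only rescales the parallel transport of $\gamma$ along the interval.
\end{itemize}

By (a) and (b), we may assume that all ranks are positive and that all circles of $\partial X$ have scalar monodromy.
If there is no seam, we are done.
Otherwise, let $f$ be a facet whose rank $N$ is the largest among the facets having a seam.
Then $f$ is the middle sheet at each of its seams.
By (c) and (d), we may assume that each boundary component of $f$ consists alternately of seams and of intervals of $\partial X$, with at least three of each.

Regard the seams as the vertices of $f$, and choose an ideal triangulation.
Its arcs, among which we count the intervals of $\partial X$, go from seam to seam.
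We take them disjoint and thicken them to strips.
The rest of $f$ is a union of hexagons, each of which has three sides on seams.
Each seam gives a subspace of the local system on $f$.
Thus a representation of $X$ gives a pair on each strip and a triple on each hexagon.
Let $\cS_1\subset\cR(X)$ be the locally closed substack on which all these triples are of the same isomorphism type as for $\rho$.

We define a new foam $X'$.
Remove $f$, and replace each strip by four copies of it, with the same orientation, which carry the pieces \eqref{Eq:pieces}.
At each end of the strip there were a lower sheet, carrying $A$, and an upper sheet, carrying $V/A$.
We attach two of the four copies to the former and two to the latter, according to the exact sequences of the square.
These are the new seams, and the old sheets are their middle sheets.
The condition on the orientations is inherited from $X$.

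The boundary $\partial X'$ consists of one graph for each hexagon, and of the old boundary in which each interval of $f$ is replaced by a square.
On the former we prescribe the rim of the triple.
On the latter we prescribe the representation $\gamma'$ induced by $\gamma$.
It is monomial, since the lines of $\gamma$ are adapted to both subspaces of each pair.
We obtain a morphism $p_1:\cS_1\to\cR(X')$.

A representation of $X'$ is lifted to $\cS_1$ in two steps.
First, we lift each rim to a triple of the given type, and we lift the part of the boundary isomorphic to $\gamma'$ to a representation of $\partial X$ isomorphic to $\gamma$.
By Lemma \ref{Lem:subspaces} (1), the map $\Aut\gamma\to\Aut\gamma'$ is surjective with a unipotent kernel.
Hence this step is soft by Lemmas \ref{Lem:Levi} and \ref{Lem:subspaces} (2).
Now each of the two long sides of a strip carries a pair, and the representation of $X'$ identifies their squares.
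Second, we lift these identifications to isomorphisms of pairs.
By Lemma \ref{Lem:subspaces} (1), the choices form a torsor under a vector bundle.
Thus $p_1$ is soft.

A first order deformation in $\cS_1$ is trivial on each triple.
It is therefore represented by a form which vanishes near the hexagons and near $\partial X$, and which is $b(t)dt$ on each strip.
Here $t$ is the coordinate across the strip, and $b(t)$ is an endomorphism of the pair.
The image under $p_1$ is represented by the same form outside $f$, and by the forms induced by $b(t)dt$ on the copies of the strips.
Neither $f$ nor these copies contribute to \eqref{Eq:omega}, since $dt\wedge dt=0$.
Hence $p_1^*\omega=\omega$.

We repeat the construction for $X'$ and $p_1(\rho)$, and take the preimages of the new substacks.
All the facets that have been created, or have acquired new seams, are of rank less than $N$.
So are those that arise from them by (a) and (b).
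Hence the number of facets of rank $N$ having a seam decreases, and the process terminates.
The last assertion holds because $N$ is the sum of two ranks of $X'$.
\end{proof}

We can now construct the coordinates.

\begin{theorem}\label{Thm:torus}
Let $X$ be a foam whose ranks have no common divisor.
Assume that all objects of $\cR(X)$ have only scalar endomorphisms, and let $M_0$ be a connected component of its coarse space.
Then $M_0$ contains a dense open torus on which $\omega$ has the form \eqref{Eq:form}.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem:duality}, $M_0$ is smooth.
We apply Proposition \ref{Prop:reduction} to its generic point.
The part $\cS_0$ of $\cS$ lying over $M_0$ is then open and dense there.
Since $p^*\omega$ is nondegenerate on $\cS_0$, the differential of $p$ is injective on first order deformations at every point of $\cS_0$.

We claim that $\Sigma$ is connected.
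Take a closed point $\rho\in\cS_0$ and $\alpha\in\Aut p(\rho)$.
Consider the constant family $p(\rho)$ over the affine line, with the lifts $(\rho,\mathrm{id})$ at $0$ and $(\rho,\alpha)$ at $1$.
Since $p$ is soft, they extend to a lift over the line.
The corresponding map to $M_0$ has zero derivative.
Hence it is constant, and the lifted family is trivial.
We obtain a morphism from the affine line to $\Aut p(\rho)$, whose values at $0$ and $1$ are scalar multiples of $\mathrm{id}$ and $\alpha$.
It follows that every character of $\Aut p(\rho)$ which is trivial on the scalars is trivial.
If $\Sigma$ had two components, of ranks $N_1$ and $N_2$, then $\det_1^{N_2}\det_2^{-N_1}$ would be a nontrivial character of this kind.
This proves the claim.

The rank of $\Sigma$ now divides all ranks of $X$, and hence is $1$.
Let $g$ be the genus of $\Sigma$.
The local systems of rank one with given boundary monodromies form a torus $\T=(\C^*)^{2g}$.
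Its coordinates are the holonomies along a symplectic basis of cycles, and \eqref{Eq:omega} becomes \eqref{Eq:form}.
Using the softness once more, we lift the universal family on $\T$ to a family in $\cS$ which passes through $\rho$.
It lies in $\cS_0$, since $\T$ is connected.
On the coarse spaces it is a section of the unramified morphism $p$, and therefore an open embedding.
\end{proof}

If $q\neq1$, Theorem \ref{Thm:torus} applies to $M(a)$ by Proposition \ref{Prop:moduli}, because the $h_j$ occur among the ranks of $X_c$.

\section{Cluster structure}\label{Sec:cluster}

In this section, we determine the divisors outside a chart, and show that they form a seed.

Let $M$ be a connected smooth separated symplectic space of finite type, with a chart $\T$.
We call a prime divisor of $M$ \emph{missing} if it does not come from a divisor of $\T$.
There are finitely many of them.
We use the following fact repeatedly.
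If a birational map of smooth spaces preserves the volume forms $\omega^g$ and is defined at the generic point of a divisor, then it is \'{e}tale there, and hence a local isomorphism.

\begin{lemma}\label{Lem:divisor}
Let $D$ be a missing divisor.
After a change of coordinates by $Sp_{2g}(\Z)$, there exist $c\in\C^*$ and $e\geq1$ with the following property.
The torus $\T'$, in which $y_1$ is replaced by $w=y_1(x_1-c)^{-e}$, is a chart, and $D$ is its divisor $x_1=c$.
\end{lemma}

\begin{proof}
If all characters were units along $D$, it would not be missing.
Since $Sp_{2g}(\Z)$ is transitive on primitive vectors, we may assume that $\ord_Dy_1=e>0$ and that the other coordinates are units.
The residue of $\omega$ along $D$ is $\pm e\,d\log x_1$, and it vanishes.
Hence $x_1$ is a constant $c$ on $D$.
Up to a unit, we have
\begin{equation*}
	\omega^g=(x_1-c)\,d\log(x_1-c)\wedge d\log y_1\wedge\cdots\wedge d\log x_g\wedge d\log y_g.
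\end{equation*}
A product of logarithmic differentials has at most a simple pole, and $\omega^g$ does not vanish.
Thus $\ord_D(x_1-c)=1$, and all characters of $\T'$ are units along $D$.
Therefore $D$ is the divisor $x_1=c$ of $\T'$.
The other divisors of $\T'$ are divisors of $\T$.
\end{proof}

We call $e$ the multiplicity of $D$.
In order to show that $e=1$, we prove an extension property.

\begin{lemma}\label{Lem:Hartogs}
Let $q\neq1$, and let $S^*$ be the punctured spectrum of the local ring $(R,\mathfrak{m})$ of $\C^2$ at the origin.
Every morphism $S^*\to M(a)$ extends over the origin.
\end{lemma}

\begin{proof}
Consider the corresponding family of systems, and let $\overline\cE_k$ be the direct image of $\cE_k$ on $\PP^1_R$.
It is a reflexive sheaf on a regular scheme of dimension three, and hence is locally free outside a finite subset of the closed fibre.
The part of this subset in $\C^*$ is stable under the multiplication by $q$, so that it is empty.

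At $z=0$, write $E=E^-_k$ and $\overline E=\Gamma(S^*,E)$.
The cokernel $K_l$ of $\overline E\to\Gamma(S^*,E/z^lE)$ is the $z^l$-torsion of $H^1(S^*,E)$.
The union of the $K_l$ is the local cohomology $H^2_{(\mathfrak{m},z)}(\overline E)$, which has finite length by the local duality.
The projection $E/z^lE\to E/zE$ induces the map $z^{l-1}:K_l\to K_1$.

The eigenvalues $q^ia_j$ of $Z^{u_j}$ on the $\gr^j_i$ are distinct.
Hence, by \eqref{Eq:local}, $E/z^lE$ is a direct sum of bundles $\gr^j_i$ on $S^*$, and the projection is split.
Therefore $K_1=z^{l-1}K_l$ for all $l$.
It follows that $K_1=0$, and thus $K_l=0$ for all $l$.
So $\overline E/z^l\overline E$ is a direct sum of modules $\Gamma(S^*,\gr^j_i)$, which are reflexive and hence free over $R$.
The same holds at $\infty$.
Thus all the $\overline\cE_k$ are vector bundles, and the filtrations extend with free graded pieces, so that \eqref{Eq:local} still holds.
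The closed fibre satisfies (S1) and (S2).
It satisfies (S3) and (S4) because $\delta_k$ computes the cohomology of a vector bundle.
\end{proof}

\begin{lemma}\label{Lem:mult}
If $q\neq1$, every missing divisor of every chart of a component of $M(a)$ has multiplicity $1$.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{Lem:divisor}, fix general values of $x_i,y_i$ $(i\geq2)$, and set
\begin{equation*}
	x_1=c+t_1t_2,\quad y_1=t_1^e,\quad w=t_2^{-e}.
\end{equation*}
Near the origin, this maps the locus $t_1\neq0$ to $\T$ and the locus $t_2\neq0$ to $\T'$.
The general slice meets the subsets of codimension two, on which the charts are undefined, in finitely many points.
Hence we obtain a morphism $S^*\to M(a)$, which extends by Lemma \ref{Lem:Hartogs}.
The pull-back of $\omega$ is $e\,x_1^{-1}dt_2\wedge dt_1$, which is nonzero at the origin.
On the other hand, the morphism is invariant under $(t_1,t_2)\to(\zeta t_1,\zeta^{-1}t_2)$ for $\zeta^e=1$.
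If $e\geq2$, its differential at the origin would vanish.
\end{proof}

We arrive at the main theorem.

\begin{theorem}\label{Thm:main}
Assume that $q$ is not a root of unity, that the spectral type is indivisible, and that $a$ is generic.
Then every connected component of $M(a)$ is a cluster variety, whose initial torus is an open subset.
The $q$-Painlev\'{e} system \eqref{Eq:Painleve} consists of symplectic isomorphisms between these cluster varieties.
\end{theorem}

\begin{proof}
Theorem \ref{Thm:torus} gives the initial torus, and Proposition \ref{Prop:moduli} gives the last assertion.
Let $\T$ be any chart, and let $D_i$ $(i\in I)$ be its missing divisors.
By Lemmas \ref{Lem:divisor} and \ref{Lem:mult}, there is a unique monomial $Y_i=c_i\bx^{n_i}$, with $n_i$ primitive, such that
\begin{equation}\label{Eq:seed}
	\ord_{D_i}\bx^m=\langle n_i,m\rangle,\quad Y_i|_{D_i}=-1.
\end{equation}
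Moreover, the torus $\T_i$ given by \eqref{Eq:mut_x} is a chart, and $D_i$ is its divisor $Y_i=-1$.
Thus every chart carries a seed for which (C2) holds.
To prove (C1), it suffices to show that the seed attached in this way to $\T_k$ is \eqref{Eq:mut_Y}.

The missing divisors of $\T_k$ are the $D_j$ $(j\neq k)$ and the divisor $Y_k=-1$ of $\T$.
The order of $\bx'^{\,m}$ along the latter is $-\langle n_k,m\rangle$, which gives $Y_k'=Y_k^{-1}$.

Let $j\neq k$.
We claim that $1+Y_k$ does not vanish on $D_j$.
Otherwise $b_{jk}=0$, and $Y_k$ is a primitive monomial on $\T_j$ which equals $-1$ on the divisor $Y_j=-1$.
Hence $Y_k=Y_j^{\pm1}$.
If $Y_k=Y_j$, then $D_k=D_j$.
If $Y_k=Y_j^{-1}$, then $\ord_{D_j}\bx'^{\,m}=2\langle n_j,m\rangle$, which contradicts Lemma \ref{Lem:mult} for the chart $\T_k$.
This proves the claim, and we obtain $\ord_{D_j}(1+Y_k)=\min(0,b_{jk})$.
By \eqref{Eq:mut_x} and \eqref{Eq:seed}, the new exponent is $n_j'=n_j+\max(b_{kj},0)n_k$.
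The function $Y_j'$ of \eqref{Eq:mut_Y} is a constant multiple of $\bx'^{\,n_j'}$.
It equals $-1$ on $D_j$, since $Y_k$ has a pole there if $b_{kj}>0$ and a zero if $b_{kj}<0$.
\end{proof}

As a consequence, every time evolution is expressed by $\tau$-functions with the Laurent property.

\begin{corollary}
Let $\bx$ be the initial coordinates on a component of $M(a)$.
Let $\overline\bx$ and $\overline n_i$ be the initial coordinates and the exponents of the seed on its image under $\phi_s$.
Then $\phi_s$ is a birational map of tori which preserves \eqref{Eq:form}, and
\begin{equation*}
	\phi_s^*(\overline\bx^{\,m})=(\text{a monomial in }\bx)\prod_i\tau_i(\bx)^{\langle\overline n_i,m\rangle}.
\end{equation*}
Here the $\tau_i$ are pairwise coprime Laurent polynomials, each of which is irreducible or equal to $1$.
If $\mathbb{Q}(q,a)$ has transcendence degree $r$, the family $(\overline n_i)$ can be taken from a finite list independent of $s$.
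\end{corollary}

\begin{proof}
Let $\tau_i$ be an equation, on the initial torus of $M(a)$, of the pull-back of the $i$-th missing divisor, and use \eqref{Eq:seed}.
Under the last assumption, $(q,a)$ and $(q,q^sa)$ are generic points over $\mathbb{Q}$ of the same Fuchs relation.
An automorphism of $\C$ therefore carries $M(a)$, with the seeds on its finitely many components, to $M(q^sa)$.
\end{proof}

\section{Reduced Goncharov-Kenyon system}\label{Sec:GK}

In this section, we assume that $q=1$ and that $M=M(a)$ is nonempty.
We first identify $M$ with the space of spectral data for the decorated polygon.

For each $j$, choose $m_j$ with $m_j\cdot v_j=-1$, and set $t_j=Z^{m_j}$ and $w_j=(Z^{u_j}-a_j)/t_j$.
Let $U$ be the surface obtained from $(\C^*)^2=\mathrm{Spec}\,\cA$ by adding the affine lines $L_j=\{t_j=0\}$, with the coordinates $w_j$.
In other words, we blow up the $r$ points $Z^{u_j}=a_j$ on the boundary of the toric surface of $\Delta$, and remove the strict transform of the boundary.
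The form $d\log z\wedge d\log T$ is symplectic on $U$, and $\Pic U$ has rank $r-2$.

Let $\cF$ be a pure sheaf of dimension one on $U$, with proper support and $\chi(\cF)=0$, whose restriction to $L_j$ has length $h_j$.
Its sections over $(\C^*)^2$, filtered by the orders of the poles along the $L_j$, form a system.
The map $\delta_k$ computes the cohomology of $\cF(\sum_jk_jL_j)$.
Conversely, in any system the functions $t_j$ and $w_j$ preserve $F^j_0$, whose completion is free of rank $h_j$ over $\C[[t_j]]$.
By \eqref{Eq:local}, these completions extend $\cV$ to such a sheaf.

The supports of these sheaves are the curves with Newton polygon $\Delta$ and multiplicity $h_j$ at the $j$-th point.
These are the spectral curves of the reduced Goncharov-Kenyon system \cite{BGMS}.
Their equations, normalized at a vertex of $\Delta$, form an affine space $B$.
Each of these curves $C$ carries a system, namely a twist of $\cO_C$.
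By Lemma \ref{Lem:simple}, $C$ is therefore integral, and every system has rank one on its support.
The arithmetic genus $g$ is given by
\begin{equation}\label{Eq:genus}
	2g-2=C^2=2\,\mathrm{Area}(\Delta)-\sum_jh_j^2,
\end{equation}
and $\dim M=\dim\mathrm{Ext}^1(\cF,\cF)=2g$ by the Riemann-Roch theorem.

Thus the support map $H:M\to B$ is the relative compactified Jacobian of a family of integral curves on a smooth surface.
It is proper \cite{AK}, and its fibres are irreducible of dimension $g$, with the line bundles as a dense subset \cite{AIK}.
In particular, $M$ is connected and its units are constant.
A general fibre is smooth with trivial canonical bundle, and hence is not uniruled.
Therefore the general curve is smooth, and the general fibre is an abelian variety.

\begin{theorem}\label{Thm:GK}
Assume that $q=1$, that the spectral type is indivisible, and that $a$ is generic.
Then $M$ is a cluster variety, and $\omega$ is a constant multiple of Mukai's symplectic form {\rm\cite{Mu}}.
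If the spectral curves cover $U$ up to finitely many points, the quiver has
\begin{equation*}
	|I|=2\,\mathrm{Area}(\Delta)-\sum_j(h_j^2-1)
\end{equation*}
vertices.
\end{theorem}

\begin{proof}
Since $h$ is indivisible, we can add an integer vector to $c$ so that the minimum of $\sum_jh_jk_j(\theta)$ is zero.
Then every object of $\cR(X_c)$ satisfies (S4), and $\cR(X_c)$ corresponds to an open subset of $M$.
It is nonempty, because a general line bundle with $\chi\geq0$ on a smooth curve has $H^1=0$.
Hence Theorem \ref{Thm:torus} gives an open torus in $M$.

The proof of Theorem \ref{Thm:main} now applies, provided that all multiplicities are $1$.
Suppose that $e\geq2$ in Lemma \ref{Lem:divisor}.
The union of $\T$ and $\T'$ has a complement of codimension two in the normal affine variety
\begin{equation*}
	W=\{y_1y'=(x_1-c)^e,\ x_1\neq0\}\times(\C^*)^{2g-2},\quad y'=w^{-1}.
\end{equation*}
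Since $B$ is affine, $H$ extends to $W$.
Consider the torus in which $y_1$ is replaced by $w''=y_1/(x_1-c)$, and its divisor $D''=\{x_1=c\}$.
This torus maps to $W$, and the map contracts the $w''$-direction of $D''$.
As $H$ is proper, the map from this torus to $M$ is defined at the generic point of $D''$.
So $D''$ is a missing divisor of $M$, which is covered by rational curves lying in the fibres of $H$.
It cannot dominate $B$, since an abelian variety contains no rational curve.
The fibres being irreducible and of constant dimension, $D''$ is the zero set of $P\circ H$ for a polynomial $P$ on $B$.
Then $P\circ H$ has no zero on $\T$, and hence is a monomial.
This monomial contains a positive power of $y_1$, since it vanishes on $D''$.
Therefore it also vanishes on $D\neq D''$, which is a contradiction.

Next, we compare the two forms.
Two tangent vectors are two extensions of $\cF$ by itself.
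Mukai's form is their Yoneda product in $\mathrm{Ext}^2(\cF,\cF)\cong\C$.
It vanishes if and only if they can be combined into a sheaf with a three-step filtration.
By Proposition \ref{Prop:equiv}, applied to $2h$ and $3h$, the obstruction to this is also their cup product in $H^2(\widehat X_c,\cG)\cong\C$, which is $\omega$.
Hence the two forms are proportional at each point.
Their ratio is a unit on $M$, and thus a constant.

It remains to count the vertices.
Since the units of $M$ are constant, we have $|I|=2g+\mathrm{rank}\Pic M$.
By \eqref{Eq:genus}, we have to show that this rank is $r-2$.
Under our assumption, the universal curve is an affine bundle over the complement of a finite subset of $U$.
Its fibres over $B$ are integral, so that $\Pic U$ injects into the Picard group of the generic curve.
The theta divisors $\{V_k\neq0\}$ with $\sum_jh_jk_j=0$ are ample on the generic fibre of $H$, and their differences give the classes of degree zero of the divisors $\sum_jk_jL_j$.
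Hence they span a group of rank at least $1+(r-3)$.

For the opposite inequality, we twist the sheaves so that $\chi=1$.
Outside a subset of codimension two in $M$, we then have $\cF=\cO_C(\Gamma)$ for a unique effective divisor $\Gamma$ of degree $g$, which is nonspecial.
Since $\cO_U(C)|_C=K_C$, no other spectral curve contains $\Gamma$.
Hence this open part of $M$ embeds into the Hilbert scheme of $g$ points on $U$.
This settles the case $g=1$.
For $g\geq2$, the Picard group of the Hilbert scheme has rank at most $r-1$ \cite{Fo}.
The determinant of the tautological bundle $H^0(\cO_U(C)|_\Gamma)$ has infinite order in it.
This determinant is trivial on our open subset, because the tautological bundle is there the pull-back of the bundle $H^0(K_C)$ on $B$.
Thus the rank of $\Pic M$ is at most $r-2$.
\end{proof}

\begin{remark}
In {\rm\cite{BGMS}}, the dimension of the reduced phase space, including its Casimirs, is conjectured to be $2\,\mathrm{Area}(\Delta)-1-\sum_j(h_j^2-1)$.
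This is $|I|-1$, as in the dimer model, where the condition $q=1$ imposes one relation on the cluster variables.
\end{remark}

\end{document}
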